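\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{rem}[theorem]{Remark}

\newcommand{\ZZ}{\mathbb Z}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\FF}{\mathbb F}
\newcommand{\Qbar}{\overline{\mathbb Q}}
\newcommand{\pp}{\mathfrak p}

\begin{document}

\title[A short proof of bounded packing]{A Short Proof of Bounded Packing in
Nilpotent-by-Polycyclic Groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Sardar's theorem that all subgroups of a countable,
virtually nilpotent-by-polycyclic group have bounded packing. An induction on
the number of double cosets replaces every use of subgroup separability and of
the residual finiteness theorem of Jategaonkar and Roseblade. We need only the
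older fact that simple modules over polycyclic groups are finite, and we prove
it in full from textbook algebra. The same argument covers polycyclic subgroups
of solvable groups.
\end{abstract}

\maketitle

\section{Introduction}

A subgroup has bounded packing if there is a bound on the size of any family of
its cosets that lie pairwise within a given distance. The notion is due to
Hruska and Wise \cite{hruska-wise}, who verified it for all subgroups of
countable virtually nilpotent groups and raised the following question.

\smallskip
{\bf Problem} (Question 2.13 of \cite{hruska-wise}): {\em Is bounded packing
enjoyed by all subgroups of countable solvable groups?}
\smallskip

Yang \cite{yang} proved that separable subgroups have bounded packing. Together
with Mal'cev's separability theorem, this settles the polycyclic case. Sardar
\cite{sardar} showed that the answer is negative in general, and his main
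theorem says that it is positive for nilpotent-by-polycyclic groups. We give a
simpler proof of that theorem, in the following form.

\smallskip
{\bf Theorem \ref{main}.} {\em Let $G$ be a countable virtually solvable group
and let $N$ be a nilpotent normal subgroup. If the image of a subgroup $H\le G$
in $G/N$ is virtually polycyclic, then $H$ has bounded packing in $G$.}
\smallskip

If $N$ is nilpotent and $G/N$ is polycyclic, then $G$ is solvable and every
subgroup $H$ qualifies, finitely generated or not. This is Sardar's main
theorem. The case $N=1$ gives his theorem on polycyclic subgroups of solvable
groups.

The proof in \cite{sardar} treats in turn abelian-by-polycyclic groups,
polycyclic subgroups of solvable groups, and nilpotent-by-polycyclic groups. It
uses the permanence properties from \cite{hruska-wise} and the theorems of Yang
and Mal'cev. Its deepest input is the residual finiteness of finitely generated
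abelian-by-polycyclic groups, due to Jategaonkar \cite{jateg} and Roseblade
\cite{roseblade2}. That result builds on Roseblade's earlier theorem
\cite{roseblade1} that simple modules over polycyclic groups are finite.

Of all these ingredients only the last is needed. The point is that one does
not have to separate $H$ from a finite set $F$, nor even from a prescribed
element of $F$. It is enough to separate $H$ from {\em some} element of $F$
inside the group $\langle H,F\rangle$, and then to induct on $|F|$
(Lemma \ref{criterion}). Any maximal subgroup of $\langle H,F\rangle$ containing
$H$ does this, provided that its index is finite. The whole deduction consists
of Lemma \ref{criterion} and the proof of Theorem \ref{main}. So that no
difficulty is left inside a citation, Section \ref{modules} proves the theorem
on simple modules as well.

The counting step in Lemma \ref{criterion} is Yang's. What we add is the
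induction, in which the ambient group shrinks along with $F$. The passage from
maximal subgroups to simple modules is classical (see
\cite{hall,roseblade1}). Cornulier \cite[Section 3]{cornu} used similar ideas to
study when a subgroup with finitely many double cosets has finite index.
Section \ref{modules} is a condensed version of arguments of Hall, Bergman and
Roseblade, and we claim no new result there.

\section{A Criterion for the Bounded Packing Property}

\begin{defn}[\cite{hruska-wise}]
Fix a proper left invariant metric $d$ on a countable group $G$. A subgroup $H$
has {\em bounded packing} in $G$ if, for each $D>0$, the sets of left cosets of
$H$ with pairwise distances at most $D$ have bounded cardinality.
\end{defn}

For a finite set $F\subset G$, call a set of left cosets of $H$ an
{\em $F$-family} if $g^{-1}g'\in HFH$ for any two distinct members $gH$ and
$g'H$. Let $b(F)$ be the supremum of the sizes of $F$-families. If
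$d(gH,g'H)\le D$, then $d(1,h^{-1}g^{-1}g'h')\le D+1$ for some $h,h'\in H$.
Thus cosets at pairwise distance at most $D$ form an $F$-family, where $F$ is
the ball of radius $D+1$ about $1$. To prove bounded packing, for any choice of
$d$, it therefore suffices to show that $b(F)<\infty$ for all finite $F$.

\begin{lemma}\label{criterion}
Let $H$ be a subgroup of a countable group $G$. Suppose that for every finite
set $F\subset G$ not contained in $H$, the group $\langle H,F\rangle$ has a
proper subgroup of finite index containing $H$. Then $H$ has bounded packing
in $G$.
\end{lemma}

\begin{proof}
We show that $b(F)<\infty$ by induction on $|F|$. If $F\subset H$, then
$b(F)=1$. Otherwise let $K$ be a proper subgroup of finite index in
$L=\langle H,F\rangle$ containing $H$. An $F$-family lies in a single left coset
of $L$, so it is distributed among $[L:K]$ left cosets of $K$. Let $gH\ne g'H$
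be members in the same coset of $K$, and write $g^{-1}g'=hfh'$ with $h,h'\in H$
and $f\in F$. Then $f\in K$. So the members in each coset of $K$ form an
$(F\cap K)$-family, and
\begin{equation}\label{recursion}
b(F)\le [L:K]\; b(F\cap K).
\end{equation}
Since $K\neq L$, the set $F\cap K$ is smaller than $F$.
\end{proof}

\section{Simple Modules over Polycyclic Groups}\label{modules}

This section proves Roseblade's theorem on simple modules
(Theorem \ref{simple}). A reader who knows it can go on to Section
\ref{packing}. The plan is that of \cite{roseblade1}; see also
\cite[Chapter 12]{passman}.

\begin{rem}\label{facts}
Besides basic commutative algebra, we use the following standard facts.
\begin{enumerate}
\item A virtually polycyclic group has a torsion-free polycyclic subgroup of
finite index. The Hirsch length is unchanged in a subgroup of finite index. It
is smaller in a subgroup of infinite index, and in a quotient by an infinite
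normal subgroup \cite[Chapter 1]{segal}.
\item The identity component of a linear algebraic group has finite index, is
irreducible, and has no proper closed subgroup of finite index. A solvable
subgroup of $GL_d(\Qbar)$ with connected Zariski closure has a common
eigenvector (Lie--Kolchin). See \cite[Sections 7 and 17]{humphreys}.
\item A Krull valuation of a field extends to every larger field. If $\ell$ is
prime and $c$ is not an $\ell$-th power in a field, then $x^\ell-c$ is
irreducible over that field \cite{lang}.
\item A subset of $\mathbb N^n$ has finitely many minimal elements for the
coordinatewise order (Dickson). A nonconstant polynomial in $\ZZ[x]$ has a root
modulo infinitely many primes (Schur).
\end{enumerate}
\end{rem}

The first lemma is a form of Hall's generic freeness \cite{hall,roseblade1}. We
prove it by the leading term argument familiar from Gr\"obner bases.

\begin{lemma}\label{free}
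Let $A$ be a torsion-free abelian normal subgroup, possibly trivial, of a
polycyclic group $Q$. Let $k$ be $\ZZ$ or $\FF_p$, and put $R=k[A]$. Let $M$ be
a $k[Q]$-module generated by an element $m$ whose annihilator in $R$ is zero.
Then there is a nonzero $\lambda\in R$ such that $\pp M\ne M$ for every prime
ideal $\pp$ of $R$ containing no $Q$-conjugate of $\lambda$.
\end{lemma}

\begin{proof}
Choose a series $Q=Q_1\trianglerighteq\dots\trianglerighteq Q_{n+1}=A$ with
$Q_i=\langle t_i\rangle Q_{i+1}$. For $e\in\ZZ^n$ put
$g_e=t_1^{e_1}\cdots t_n^{e_n}$. The cosets $g_eA$ cover $Q$, possibly with
repetitions, so the elements $g_em$ span $M$ over $R$. Well-order $\ZZ$ by
$0\prec1\prec-1\prec2\prec-2\prec\cdots$, and $\ZZ^n$ lexicographically. Define
$R$-submodules and ideals
\[
M_e=\sum_{f\prec e}Rg_fm,\qquad J_e=\{r\in R: g_erm\in M_e\}.
\]
Sort the $f\prec e$ by the first coordinate in which they differ from $e$. This
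shows that $g_e^{-1}M_e$ is the $k$-span of $X_em$, where
\[
X_e=g_e^{-1}\bigcup_{f\prec e}g_fA
   =\bigcup_{i=1}^n\ \bigcup_{j\prec e_i}t_i^{\,j-e_i}Q_{i+1}.
\]
Here $j-e_i$ runs through the integers in $[1-2e_i,-1]$ if $e_i>0$, and in
$[1,-2e_i]$ if $e_i\le0$. Hence $X_e\subset X_{e'}$, and so $J_e\subset J_{e'}$,
whenever each $e_i$ lies between $0$ and $e'_i$ inclusive. Let
$E=\{e:J_e\ne0\}$. By Dickson's lemma in each orthant, every $J_e$ with $e\in E$
contains one of finitely many nonzero ideals. As $R$ is a domain, a single
$\lambda\ne0$ lies in all these $J_e$.

The elements $g_em$ with $e\notin E$ are linearly independent over $R$, since
the leading term of a relation would give a nonzero element of $J_e$. They
include $m$, because $J_0=0$. For $e\in E$ we have
$(g_e\lambda g_e^{-1})g_em\in M_e$, and $g_e\lambda g_e^{-1}$ is a unit in the
localization $R_\pp$. By induction along $\prec$, the $g_em$ with $e\notin E$
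therefore span $M_\pp$. So $M_\pp$ is a nonzero free $R_\pp$-module, and
$\pp M\ne M$.
\end{proof}

The subgroup $A$ constructed next is a {\em plinth} in Roseblade's terminology.

\begin{lemma}\label{plinth}
Every infinite virtually polycyclic group has a polycyclic subgroup $Q$ of
finite index, with a normal subgroup $A\cong\ZZ^d$, $d\ge1$, such that the
following hold for every finite set $S\subset A$.
\begin{enumerate}
\item Let $T\le Q$ have finite index, and let $v$ be a nontrivial homomorphism
from $A$ to a torsion-free abelian group. Then $v$ is injective on $qSq^{-1}$
for some $q\in T$.
\item For infinitely many primes $\ell$, there is a homomorphism
$A\to\ZZ/\ell$ that is injective on $qSq^{-1}$ for every $q\in Q$.
\end{enumerate}
\end{lemma}

\begin{proof}
Take a torsion-free polycyclic subgroup of finite index, and let $A_0$ be the
last nontrivial term of its derived series. The subgroup acts on
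$A_0\otimes\Qbar$ by conjugation. Let $\mathbf G$ be the identity component of
the Zariski closure of its image, and let $Q\ge A_0$ be the preimage of
$\mathbf G$. Every finite index subgroup of $Q$ has dense image in $\mathbf G$.
Let $A\le A_0$ be a nontrivial normal subgroup of $Q$ of least rank. Put
$V=A\otimes\Qbar$ and $B=\{a^{-1}a': a,a'\in S,\ a\ne a'\}$.

(1) The subspace $W=(\ker v)\otimes\Qbar$ of $V$ is proper. By minimality of
the rank, the conjugates of each $b\in B$ span $V$, so
$\{g\in\mathbf G:gb\in W\}$ is a proper closed subset of $\mathbf G$. Since
$\mathbf G$ is irreducible, the image of some $q\in T$ avoids these finitely
many subsets. Then $v(qbq^{-1})\neq0$ for all $b\in B$.

(2) The Lie--Kolchin theorem, applied to the dual of $V$, gives a nonzero
homomorphism $\phi:A\to(\Qbar,+)$ and a character $\chi:Q\to\Qbar^{\,*}$ with
$\phi(qaq^{-1})=\chi(q)\phi(a)$. The kernel of $\phi$ is normal in $Q$ and has
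smaller rank than $A$, so it is trivial. As $A$ and $Q$ are finitely generated,
there are an algebraic integer $\theta$ and an integer $u\ge1$ such that
$\Lambda=\ZZ[\theta,1/u]$ contains $\phi(A)$, $\chi(Q)$ and $1/\phi(b)$ for all
$b\in B$. Then $\phi(qbq^{-1})$ is a unit of $\Lambda$ for all $q\in Q$ and
$b\in B$. For infinitely many primes $\ell\nmid u$ the minimal polynomial of
$\theta$ has a root modulo $\ell$, which gives a ring homomorphism
$\Lambda\to\ZZ/\ell$. Its composite with $\phi$ kills no $qbq^{-1}$.
\end{proof}

\begin{theorem}[Roseblade \cite{roseblade1}]\label{simple}
If $Q$ is virtually polycyclic, then every simple $\ZZ[Q]$-module $M$ is finite.
\end{theorem}

\begin{proof}
It suffices to prove the theorem for a finite index subgroup $Q_0$ of $Q$.
Indeed, $M$ is finitely generated over $\ZZ[Q_0]$, so it has a maximal
$\ZZ[Q_0]$-submodule, which then has finite index. The intersection of its
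finitely many $Q$-translates has finite index too, and is zero by simplicity.

This settles the case of finite $Q$. We now induct on the Hirsch length, and
may assume that $Q$ and $A$ are as in Lemma \ref{plinth}.

We have $pM=0$ for some prime $p$. This is clear if $M$ has an element of prime
order, since that element generates $M$. Otherwise Lemma \ref{free}, for $k=\ZZ$
and the trivial subgroup, gives a prime with $pM\ne M$, and again $pM=0$.

Put $R=\FF_p[A]$. As $R$ is Noetherian, we can choose a nonzero $m\in M$ whose
annihilator $P\subset R$ is maximal among annihilators of nonzero elements. Such
an ideal $P$ is prime.

\smallskip
{\bf Claim 1:} $P\ne0$.

Suppose that $P=0$. Take $\lambda$ from Lemma \ref{free}, and let $S\subset A$
be its support. Take a homomorphism $A\to\ZZ/\ell$ from Lemma \ref{plinth}(2)
with $\ell\ne p$, and lift it to a homomorphism $\varepsilon:A\to\ZZ$. Let $\FF$
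be the field with $p^{\ell-1}$ elements. Since $\ell$ divides $|\FF^*|$, some
$c\in\FF$ is not an $\ell$-th power. Adjoin a root $\zeta$ of $x^\ell-c$, so
that $1,\zeta,\dots,\zeta^{\ell-1}$ is a basis of $\FF(\zeta)$ over $\FF$.

Let $\pp$ be the kernel of the ring homomorphism $R\to\FF(\zeta)$ given by
$a\mapsto\zeta^{\varepsilon(a)}$. For each $q\in Q$, the elements of $qSq^{-1}$
go to nonzero $\FF$-multiples of distinct basis vectors. Hence
$q\lambda q^{-1}\notin\pp$, and so $\pp M\ne M$. Put $s=|\FF(\zeta)^*|$. The
elements $a^s-1$ with $a\in A$ generate a nonzero $Q$-invariant ideal
$I\subset\pp$. Then $IM$ is a proper $\ZZ[Q]$-submodule, so $IM=0$. Thus
$I\subset P$, a contradiction.

\smallskip
{\bf Claim 2:} $R/P$ is finite.

Let $T=\{q\in Q:qPq^{-1}=P\}$. Suppose first that $T$ has finite index in $Q$;
here the argument is Bergman's \cite{bergman}. If the finitely generated domain
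$R/P$ is infinite, then the image $\bar a$ of some $a\in A$ is transcendental
over $\FF_p$. Extend the $\bar a$-adic valuation of $\FF_p(\bar a)$ to the
fraction field of $R/P$. This induces a nontrivial homomorphism $v$ from $A$ to
an ordered abelian group. By Claim 1 there is a nonzero $f\in P$. By Lemma
\ref{plinth}(1), $v$ is injective on the support of $qfq^{-1}$ for some
$q\in T$. A sum of nonzero terms with distinct valuations is nonzero, so
$qfq^{-1}\notin P$. This contradicts $q\in T$.

Suppose now that $T$ has infinite index. We show that the $\ZZ[T]$-module
$U=\{x\in M:Px=0\}$ is simple. By maximality of $P$, each nonzero element of $U$
has annihilator exactly $P$. Also $qPq^{-1}\not\subset P$ for $q\notin T$, since
otherwise the annihilator $q^{-1}Pq$ of $q^{-1}m$ would properly contain $P$.
Let $x,y\in U$ with $x\ne0$. As $M$ is simple, we can write $y=y'+y''$, where
$y'\in\ZZ[T]x$ and $y''$ is an integer combination of finitely many elements
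$qx$ with $q\notin T$. The product of the corresponding ideals $qPq^{-1}$ kills
$y''$ and is not contained in the prime $P$. Since $y''=y-y'\in U$, this forces
$y''=0$. So $U$ is simple, and it is finite by induction. Hence
$R/P\cong Rm\subset U$ is finite. This proves the claim.

\smallskip
By Claim 2, the subgroup $A^r=\{a^r:a\in A\}$ fixes $m$ for some $r\ge1$. It is
normal in $Q$, so its fixed points form a submodule, which must be $M$. Thus $M$
is a simple module over $Q/A^r$, and it is finite by induction.
\end{proof}

\section{Bounded Packing in Nilpotent-by-Polycyclic Groups}\label{packing}

\begin{theorem}\label{main}
Let $G$ be a countable virtually solvable group and let $N$ be a nilpotent
normal subgroup. If the image of a subgroup $H\le G$ in $G/N$ is virtually
polycyclic, then $H$ has bounded packing in $G$.
\end{theorem}

\begin{proof}
We check the condition of Lemma \ref{criterion}. Let $F\not\subset H$ be finite.
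The hypotheses pass to $\langle H,F\rangle$ and its intersection with $N$. So we
may assume that $G=\langle H,F\rangle$, and we must find a proper subgroup
$K\ge H$ of finite index in $G$.

Let $G_0$ be a solvable normal subgroup of finite index containing $N$. Write
$G_0\ge G_1\ge\dots\ge G_n=1$ for the series
\[
G_0\ \ge\ G_0'N\ \ge\ G_0''N\ \ge\ \cdots\ \ge\ N\ \ge\ [N,N]\ \ge\
[N,[N,N]]\ \ge\ \cdots\ \ge\ 1.
\]
Its terms are normal in $G$, and its factors are abelian and centralized by $N$.

If $HG_0\ne G$, take $K=HG_0$. Otherwise, since $H\neq G$, there is an $i$ with
$HG_i=G$ and $HG_{i+1}\ne G$. A subgroup containing $H$ is proper exactly when
it does not contain the finite set $F$. So Zorn's lemma gives a maximal subgroup
$K$ of $G$ containing $HG_{i+1}$. Put
\[
M=G_i/(K\cap G_i).
\]
Then $|M|=[G:K]$, because $KG_i=G$. As $M$ is a quotient of $G_i/G_{i+1}$,
conjugation makes it a module over the virtually polycyclic group
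$H/(H\cap N)$.

This module is simple. Indeed, let $B$ be an $H$-invariant subgroup with
$K\cap G_i\subsetneq B\subset G_i$. Then $B$ is normal in $HG_i=G$. Maximality
of $K$ gives $KB=G$, whence $G_i=(K\cap G_i)B=B$. By Theorem \ref{simple},
$[G:K]=|M|$ is finite.
\end{proof}

\begin{cor}[Sardar \cite{sardar}]
Let $G$ be a countable group.
\begin{enumerate}
\item If $G$ is virtually nilpotent-by-polycyclic, then every subgroup has
bounded packing in $G$.
\item If $G$ is solvable, then every polycyclic subgroup has bounded packing
in $G$.
\end{enumerate}
\end{cor}

\begin{proof}
For (1), choose a normal subgroup $G_0$ of finite index in $G$ and a nilpotent
normal subgroup $N_0$ of $G_0$ with $G_0/N_0$ polycyclic. Let $N$ be the
intersection of the finitely many $G$-conjugates of $N_0$. Then $G_0/N$ embeds
in a finite product of polycyclic groups. So $G/N$ is virtually polycyclic, and
Theorem \ref{main} applies to every subgroup. For (2), take $N=1$.
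\end{proof}

\begin{rem}
A metabelian group, or a solvable linear group, has a nilpotent normal subgroup
with virtually abelian quotient. If such a group is countable, Theorem
\ref{main} therefore applies to all its finitely generated subgroups. If it is
finitely generated, the theorem applies to all its subgroups.
\end{rem}

\section{An Example}

Let $G=\QQ\rtimes\QQ_{>0}$, and write $\tau_x$ for translation by $x\in\QQ$.
Sardar \cite{sardar} observed that the group $\QQ_{>0}$ of dilations does not
have bounded packing in $G$. Inequality \eqref{recursion} measures exactly how
this failure builds up along a chain of finitely generated subgroups.

Fix a prime $p$. Let $H$ be generated by the dilations by the primes less than
$p$, and let $F=\{\tau_1,\tau_{-1}\}$. Every finite index subgroup of $G$
contains $\QQ$, so none of them separates $H$ from an element of $F$. However,
with $\Lambda=\ZZ[1/(p-1)!]$ we have $\langle H,F\rangle=\Lambda\rtimes H$. The
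subgroup $K=p\Lambda\rtimes H$ has index $p$ in this group and misses $F$. Hence
\eqref{recursion} gives $b(F)\le p$.

This bound is attained. For $0<|j|<p$, the translation $\tau_j$ is conjugate
under $H$ to an element of $F$, so $\tau_0H,\dots,\tau_{p-1}H$ is an $F$-family.
For the full group of dilations, the same computation shows that the cosets of
all the $\tau_j$ with $j\in\ZZ$ form an infinite $F$-family. Thus the hypothesis
on the image of $H$ in Theorem \ref{main} cannot be dropped, even when $G$ is
metabelian.

\end{document}
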